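\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\Dom}{\mathcal D(\mathcal A)}
\newcommand{\Cut}{\mathcal C}
\newcommand{\e}{\mathbf e}
\newcommand{\E}{\mathbf E}

\title[The tree formula on metric graphs]{A short proof of the tree formula for the invariant measure of diffusions on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aleandri, Colangeli and Gabrielli extended the Markov chain tree theorem to diffusions on a finite metric graph. The invariant density at $x$ is an integral, over all ways of cutting the graph into a tree, of the weight of that tree oriented toward $x$. We give a short proof, which covers sticky vertices, loops and multiple edges. When the cuts are held fixed, the weight, as a function of the root, is an integrating factor for the generator, and stationarity fails only by one boundary term for each cut. This term integrates to zero as the cut goes once around its cycle.
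\end{abstract}

\maketitle

\section{Introduction}

The \emph{Markov chain tree theorem} \cite{AT,FWb} expresses the invariant measure of a finite irreducible chain through spanning trees. Orient a spanning tree toward a state $x$ and multiply the jump rates along its edges. Up to normalization, the sum of these products is the invariant mass of $x$.

\smallskip

Aleandri, Colangeli and Gabrielli \cite{ACG} found the analogue for a diffusion on a \emph{metric graph}. The graph is cut at finitely many points so that a tree remains, and the tree is oriented toward a point $x$. The weight of this \emph{metric arborescence} has three factors: the exponential of the oriented integral of $b/\sigma^2$, where $b$ is the drift and $\sigma$ the diffusion coefficient; the product of the parameters of the directions in which the arborescence leaves the vertices; and $\sigma^{-2}(x)$. Their theorem says that the invariant density at $x$ is proportional to the integral of this weight over the cuts, and it also gives the atoms at the vertices.

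\smallskip

The only earlier proof that we know is the one in \cite{ACG}. (Statement numbers and comparisons refer to the arXiv version of February 2020.) It characterizes the invariant measure by three conditions on the density and its current \cite[Lemma 5.3]{ACG}, and then checks them one at a time \cite[Theorems 6.1 and 6.2]{ACG}. This requires differentiating an integral whose integrand jumps when the root crosses a cut, treating separately the edges inside and outside the spanning tree, and discarding the cuts that lie near a vertex. Berry and Camilli \cite{BC} later derived the characterization from a weak formulation, for a diffusion coefficient that is constant on each edge.

\smallskip

Our strategy is to integrate over the root first and over the cuts afterwards. For fixed cuts, the generator applied to a test function $f$, multiplied by the weight, is an exact derivative. Its integral leaves a multiple of $f'(y)$ at each cut $y$. The multiplier does not change as $y$ slides around its cycle, and the integral of $f'$ around a cycle is zero. Invariance thus follows from two applications of the fundamental theorem of calculus. We do not differentiate the invariant density, and we need neither the three conditions nor the discrete tree theorem. The three conditions come out as a corollary.

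\smallskip

One ingredient is shared with \cite{ACG}: a spanning tree with one extra edge is regarded as a subgraph with a single cycle. This is the classical device behind the discrete theorem and the formula for its currents, see \cite[Chapter 6]{FWb} and \cite{ZS}. For finite chains, the idea of reading the tree formula as an average of equilibrium weights over spanning trees appears in \cite{CG}. The only result on diffusions that we quote is the existence of the process \cite{FW}.

\smallskip

The plan is as follows.

Section \ref{ring} shows the argument on a ring. It is an illustration and is not used later.

Section \ref{graphs} fixes the notation for cuts and orientations.

Section \ref{diffusions} defines the process and proves the standard facts about its invariant measures, including uniqueness.

Section \ref{main} states and proves the representation.

\section{Diffusions on a ring}\label{ring}

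Consider $\A f=\frac12\sigma^2f''+bf'$ on $\mathbb R/\mathbb Z$, and put $s=b/\sigma^2$ and $a=\int_0^1s$. Cutting the ring at $y$ gives the interval $[y,y+1]$. If we orient this interval toward $x$, the exponential of the oriented integral of $s$ is
\[
\rho_y(x)=\exp\Big(\int_y^xs-\int_x^{y+1}s\Big).
\]
Since $\rho_y'=2s\rho_y$, every periodic $C^2$ function $f$ satisfies
\[
2\int_y^{y+1}\A f\,\frac{\rho_y}{\sigma^2}\,dx=\int_y^{y+1}(\rho_yf')'\,dx=(e^{a}-e^{-a})f'(y).
\]
The right side has integral zero over $y\in[0,1]$. Hence the average over $y$ of the measures $\sigma^{-2}\rho_y\,dx$, viewed on the ring, is invariant.

\section{Metric graphs, cuts and arborescences}\label{graphs}

Let $\G=(V,\E)$ be a finite connected metric graph with at least one edge. Each edge $\e\in\E$ is a copy of a bounded interval $(0,\ell_\e)$, and each of its two \emph{ends} is attached to a vertex. Loops and multiple edges are allowed. We write $H(v)$ for the set of ends attached to $v$, so a loop at $v$ contributes two elements to $H(v)$. The restriction of a function $f$ to $\e$ is $f_\e$, and $f'$ and $dx$ refer to the coordinates on the edges.

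\smallskip

An \emph{orientation} is a function $\omega:\G\setminus V\to\{+1,-1\}$ with finitely many jumps, where $+1$ stands for the direction of increasing coordinate. Orientations that differ at finitely many points are identified. An end $h\in H(v)$ is \emph{outgoing} for $\omega$ if, near that end, $\omega$ points away from $v$.

\smallskip

To \emph{cut} $\e$ at $y\in(0,\ell_\e)$ is to replace it by two segments $(0,y^-]$ and $[y^+,\ell_\e)$, where $y^-$ and $y^+$ are distinct copies of $y$. These two points are not added to $V$. For $F\subseteq\E$ let
\[
\Cut(F):=\prod_{\e\in\E\setminus F}(0,\ell_\e)
\]
be the set of ways $Y=(y_\e)_{\e\notin F}$ of cutting once every edge outside $F$. It carries Lebesgue measure $dY$, which is a unit point mass if $F=\E$. We denote the cut graph by $\G_Y$. Its \emph{segments} are the uncut edges and the pieces of the cut edges.

\smallskip

Let $\mathbb T$ be the set of spanning trees of $(V,\E)$, regarded as sets of edges. If $T\in\mathbb T$ and $Y\in\Cut(T)$, then $\G_Y$ is a metric tree. For $x\in\G_Y$, the \emph{metric arborescence} $\tau_x[Y]$ is the orientation that points everywhere along the unique simple path to $x$ in $\G_Y$. The root $x$ may be any point of $\G_Y$, including a vertex or one of the points $y_\e^\pm$.

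\section{The diffusion and its invariant measures}\label{diffusions}

As in \cite{ACG}, each edge has coefficients $b_\e\in C^1(0,\ell_\e)$ and $\sigma_\e\in C^2(0,\ell_\e)$ that extend continuously to $[0,\ell_\e]$, with $\sigma_\e>0$ on $[0,\ell_\e]$. We put $s:=b/\sigma^2$. Each end $h$ has a parameter $\alpha_h>0$, written $\alpha_{v,\e}$ in \cite{ACG}, and each vertex has a stickiness parameter $\alpha_v\ge0$. If $h$ is the end $0$ of $\e$ we set $D_hf:=f_\e'(0)$, and if it is the end $\ell_\e$ we set $D_hf:=-f_\e'(\ell_\e)$.

\begin{definition}
The domain $\Dom$ consists of the functions $f\in C(\G)$, of class $C^2$ on each open edge, such that $\frac12\sigma^2f''+bf'$ extends to a function $\A f\in C(\G)$ and
\begin{equation}\label{vertex}
\alpha_v\,\A f(v)=\sum_{h\in H(v)}\alpha_hD_hf,\qquad v\in V.
\end{equation}
\end{definition}

The derivatives in \eqref{vertex} exist automatically. Indeed, with $S(x)=2\int_0^xs_\e$, the function $(e^Sf_\e')'=2e^S\sigma^{-2}\A f$ is bounded, so $f_\e\in C^1[0,\ell_\e]$.

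By \cite[Theorem 3.1]{FW}, $\A$ generates a strongly continuous semigroup $(P_t)$ on $C(\G)$, which is the semigroup of a conservative Markov process with continuous paths. This process is the diffusion on $\G$.

The next lemma is standard. Its uniqueness part is quoted from the literature in \cite{ACG}, and we prove it only to be self-contained.

\begin{lemma}\label{standard}
A probability measure $\mu$ on $\G$ is invariant if and only if
\begin{equation}\label{stat}
\int_\G\A f\,d\mu=0\qquad\text{for all }f\in\Dom.
\end{equation}
There is at most one such measure.
\end{lemma}

\begin{proof}
Invariance gives \eqref{stat} by differentiation at $t=0$. The converse follows from the semigroup identity $P_tg-g=\A\int_0^tP_rg\,dr$, valid for $g\in C(\G)$.

We next note that $\A f=0$ forces $f$ to be constant. In this case $e^Sf_\e'$ is constant, so $f_\e'$ vanishes everywhere or nowhere on $[0,\ell_\e]$, and $f$ attains its maximum at a vertex. At any such vertex all $D_hf$ are nonpositive, hence zero by \eqref{vertex}. So $f$ is constant on the adjacent edges, and by connectedness on $\G$.

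Suppose now that $\mu$ satisfies \eqref{stat}. Given $g\in C(\G)$, we look for $f\in\Dom$ and $c\in\mathbb R$ with $\A f=g-c$. After solving the differential equation on each edge, we are left with a linear system. Its $2|\E|+|V|+1$ unknowns are two integration constants for each edge, the values $f(v)$, and $c$. Its $2|\E|+|V|$ equations are continuity at each end and \eqref{vertex}. A solution of the homogeneous system, which corresponds to $g=0$, has $c=0$ by \eqref{stat}, and then $f$ is constant. The kernel therefore has dimension one, so the system is solvable for every $g$. By \eqref{stat}, all invariant probability measures give $g$ the same integral $c$, and so they coincide.
\end{proof}

\section{The representation of the invariant measure}\label{main}

We give every orientation $\omega$, whether or not it is an arborescence, the weight
\begin{equation}\label{weight}
w(\omega):=\exp\Big(\int_\G\omega\,s\,dx\Big)\prod_{h\text{ outgoing for }\omega}\alpha_h .
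\end{equation}
These weights lie between two positive constants. Set
\[
\rho_Y(x):=w\big(\tau_x[Y]\big),\qquad
\rho(x):=\sum_{T\in\mathbb T}\int_{\Cut(T)}\rho_Y(x)\,dY .
\]
The function $\rho$ is defined at every $x\in\G$, because the $Y$ that have a cut at $x$ form a null set. Define the finite positive measure
\begin{equation}\label{formula}
m:=\frac{\rho(x)}{\sigma^2(x)}\,dx+\frac12\sum_{v\in V}\alpha_v\,\rho(v)\,\delta_v .
\end{equation}

\begin{theorem}[Aleandri, Colangeli and Gabrielli]\label{thm}
The measure $m/m(\G)$ is the unique invariant probability measure of the diffusion on $\G$.
\end{theorem}

\begin{proof}
Let $f\in\Dom$. By Lemma \ref{standard} it suffices to show that $\int\A f\,dm=0$. Let $m_Y$ be given by \eqref{formula} with $\rho_Y$ in place of $\rho$, so that $m=\sum_T\int_{\Cut(T)}m_Y\,dY$ by Fubini's theorem.

\smallskip
\noindent\emph{Step 1: moving the root.} Fix $T\in\mathbb T$ and $Y\in\Cut(T)$. Moving the root in the tree $\G_Y$ reverses the path between the old root and the new one, and changes nothing else. A move from $x$ to $z>x$ within a segment therefore multiplies the weight by $\exp(2\int_x^zs)$. A move from a vertex $v$ into a segment through $h\in H(v)$ also makes $h$ outgoing. Hence
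\begin{equation}\label{move}
\rho_Y'=2s\rho_Y\ \text{ on each segment},\qquad
\lim_{x\to v\text{ along }h}\rho_Y(x)=\alpha_h\,\rho_Y(v).
\end{equation}
The first relation gives
\[
2\sigma^{-2}\rho_Y\,\A f=(\rho_Yf')' .
\]
Integrate this over all the segments. By \eqref{move} and \eqref{vertex}, the boundary terms at a vertex $v$ add up to
\[
-\rho_Y(v)\sum_{h\in H(v)}\alpha_hD_hf=-\alpha_v\,\rho_Y(v)\,\A f(v),
\]
which cancels the contribution of the atom of $2m_Y$ at $v$. Only the boundary terms at the cuts remain:
\begin{equation}\label{defect}
2\int_\G\A f\,dm_Y=\sum_{\e\notin T}\big[\rho_Y(y_\e^-)-\rho_Y(y_\e^+)\big]f_\e'(y_\e).
\end{equation}

\smallskip
\noindent\emph{Step 2: moving a cut.} Choosing a spanning tree $T$ and an edge $\e\notin T$ is the same as choosing a connected spanning subgraph $U=T\cup\{\e\}$ with exactly one cycle $C_U$, and an edge $\e\in C_U$. Write $Y=(Y',y)$ with $Y'\in\Cut(U)$ and $y=y_\e$. Integrating \eqref{defect} over $Y$ and summing over $T$ gives
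\begin{equation}\label{regroup}
2\int_\G\A f\,dm=\sum_U\int_{\Cut(U)}dY'\sum_{\e\in C_U}\int_0^{\ell_\e}\big[\rho_Y(y^-)-\rho_Y(y^+)\big]f_\e'(y)\,dy .
\end{equation}

Fix $U$ and $Y'$. The graph $\G_{Y'}$ is the cycle $C_U$ with trees attached to it. Let $\omega$ and $\bar\omega$ be the two orientations that point toward the cycle on these trees and run around the cycle in one direction or the other. Let $\omega_\e=\pm1$ be the value of $\omega$ on $\e\in C_U$.

A further cut at $y\in\e$ opens the cycle into a path with endpoints $y^-$ and $y^+$. Orienting toward an endpoint makes the whole path run in one direction. Thus the pair $(\tau_{y^-}[Y],\tau_{y^+}[Y])$ equals $(\omega,\bar\omega)$ if $\omega_\e=1$, and $(\bar\omega,\omega)$ if $\omega_\e=-1$, wherever $y$ lies. The inner sum in \eqref{regroup} is therefore
\[
\big[w(\omega)-w(\bar\omega)\big]\sum_{\e\in C_U}\omega_\e\int_0^{\ell_\e}f_\e'(y)\,dy .
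\]
The last sum is the total increment of the continuous function $f$ around the cycle, so it is zero.
\end{proof}

\subsection{The current and the vertices}

The properties of $m$ stated in \cite[Theorem 6.1]{ACG} now follow from its invariance. On the edges, the probability current of $m$ is $J:=-\frac12\rho'+s\rho$.

\begin{corollary}\label{cor}
The function $\rho$ is $C^1$ on each open edge, and the following hold.
\begin{enumerate}
\item On each edge $\e$ the current is a constant $J_\e$.
\item At each vertex $v$, the sum of $J_\e$ over the edges whose end $0$ is at $v$ equals the sum over the edges whose end $\ell_\e$ is at $v$.
\item As $x\to v$ along $h\in H(v)$, we have $\rho(x)\to\alpha_h\rho(v)$.
\end{enumerate}
\end{corollary}

\begin{proof}
From \eqref{move} and bounded convergence we get (3) and the continuity of $\rho$ on each open edge. A function $f$ that is smooth on the edges and constant near each vertex belongs to $\Dom$. For such $f$, with $J$ understood as a distribution,
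\[
0=\int_\G\A f\,dm=\sum_\e\int_0^{\ell_\e}\Big(\frac12\rho f''+s\rho f'\Big)dx=\sum_\e\langle J,f_\e'\rangle .
\]
Taking $f$ supported in one edge gives (1), and then $\rho'=2(s\rho-J_\e)$ is continuous. Taking $f$ equal to $1$ near $v$ and to $0$ near the other vertices gives (2).
\end{proof}

\begin{remark}
We compare \eqref{formula} with the notation of \cite{ACG}. There an outgoing end $h\in H(v)$ has weight $K_v\alpha_h$, with arbitrary constants $K_v>0$. An arborescence $\tau$ rooted at a point $x$ inside an edge has exactly one outgoing end at each vertex. Its weight in \cite{ACG} is therefore
\[
R(\tau)=\sigma^{-2}(x)\,w(\tau)\prod_{v\in V}K_v ,
\]
and the constant product disappears on normalization.

The atom at $v$ is defined in \cite{ACG} through the limit of $\rho(x)/\alpha_h$ along $h$, which is $\rho(v)$ by Corollary \ref{cor}. The factor $\frac12$ in \eqref{formula} is missing from the definition that precedes Theorem 6.2 in the arXiv version. This is a misprint, since condition (3) of Lemma 5.3 there requires the factor. As a check, take Brownian motion on $[0,1]$ with $\alpha_h=1$ at both ends, stickiness $a$ at $0$ and none at $1$. Then $\rho\equiv1$ and $\int_0^1\A f\,dx=-\frac12f'(0)=-\frac a2\A f(0)$, so the atom of $m$ at $0$ must be $a/2$.
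\end{remark}

\end{document}
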